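\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tor}{\mathcal{T}^3}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

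\title{Finite-time blow-up for planar flows in the inviscid\\ Qian--Sheng model of liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that smooth planar solutions of the inviscid Qian--Sheng system can break down in finite time. There is no force and no boundary, and the bulk potential is any smooth isotropic function. The solutions we construct have the following properties:

(i) their initial data are $C^\infty$, equal an equilibrium outside an arbitrarily small disc, and have arbitrarily small energy relative to that equilibrium;

(ii) their extended vorticity vanishes identically;

(iii) their life span is arbitrarily short.

Thus neither the global regularity of planar Euler flows nor the Beale--Kato--Majda criterion carries over to this extended Euler system. The proof rests on an analytic, rotating, self-similar solution centred at a defect of index one half. It is not computer assisted.
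\end{abstract}

\section{Introduction}

This paper concerns the formation of singularities in the ideal version, due to Gay-Balmaz and Tronci \cite{GT}, of the Qian--Sheng model \cite{QS} of nematic liquid crystals. The unknowns are the velocity $\vv$, the symmetric traceless order tensor $\QQ$, and its material derivative $\PP$. They satisfy
\begin{align}
\label{i1} &\Div \vv=0,\\
\label{i2} &\partial_t\vv+\vv\cdot\Grad\vv+\Grad\Pi=-\Div(\Grad\QQ\odot\Grad\QQ),\\
\label{i3} &\partial_t\QQ+\vv\cdot\Grad\QQ=\PP,\\
\label{i4} &\partial_t\PP+\vv\cdot\Grad\PP=\Delta\QQ-\partial\FF(\QQ)
\end{align}
on the flat torus $\tor$ of side $2\pi$. Smooth solutions conserve the energy
\[
\mathcal E[\vv,\PP,\QQ]=\int_{\tor}\Big[\frac12|\vv|^2+\frac12|\PP|^2+\frac12|\Grad\QQ|^2+\FF(\QQ)\Big]\dd x .
\]
The main observation of \cite{GT} about this system is that the \emph{extended vorticity}
\[
\WW=\Grad\times\big(\vv+\PP_{ij}\Grad\QQ_{ij}\big)
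\]
is carried by the flow exactly as the vorticity of an ideal fluid is.

Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ} proved that strong solutions exist locally in time. Expecting singularities, they introduced global dissipative solutions and proved weak--strong uniqueness for them. They did not decide whether the liquid crystal actually produces a singularity.

For $\QQ\equiv0$ the system reduces to the three-dimensional Euler equations. These are now known to blow up from smooth data, see OpenAI \cite{OAI} and, on the torus, Alp\"oge, Buckmaster and Coiculescu \cite{ABC}. Those singularities come from vortex stretching and do not involve the order tensor. The question specific to the model therefore concerns \emph{planar} flows, which are independent of $x_3$ and have $v_3=0$. Several facts point towards regularity in that case. The planar Euler equations are globally well posed \cite{Wol}, and so is the planar wave equation with the quartic Landau--de Gennes potential. Moreover, $\WW$ is a transported scalar and stays bounded.

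\bigskip
We show that planar flows nevertheless blow up. This happens
\begin{itemize}
\item for every smooth isotropic potential $\FF$;
\item for smooth, compactly supported perturbations, of arbitrarily small energy, of the isotropic state or of any uniaxial equilibrium;
\item with $\WW\equiv0$, that is, for the analogues of potential flows.
\end{itemize}

For the viscous Qian--Sheng system, global solutions with small data were obtained by De Anna and Zarnescu \cite{DZ} and by Jiang, Luo, Ma and Tang \cite{JLMT}. In hyperbolic director models, singularities are known to arise from unequal elastic constants (Glassey, Hunter and Zheng \cite{GHZ}; Chen, Huang and Liu \cite{CHL}) and from concentration of wave map type (Chen, Huang and Xu \cite{CHX}). Neither mechanism is available in (\ref{i1}--\ref{i4}), which has one elastic constant and a flat target. The singularity found here is caused only by the coupling between transport and elastic stress. To our knowledge it is the first blow-up result for the system that is not inherited from the Euler equations.

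\bigskip
The proof goes as follows. We consider circular flows around a defect of index $1/2$. When $\WW=0$, the velocity and the pressure can be eliminated. What remains is a local quasilinear wave system for a complex amplitude $f$, with two speeds, $1$ and $\sqrt{1+|f|^2}$. A self-similar solution has to be smooth across both corresponding cones, which we call the \emph{light cone} and the \emph{sonic cone}. We find one with very small amplitude on the axis and a large frequency of rotation $\omega$. Inside the light cone it is almost linear, and smoothness on that cone is a condition on a phase. In the thin layer between the two cones its derivatives are amplified exponentially in $\omega$. This lets us move the regularity exponent at the sonic cone from one resonance to the next, and a sign change between the two gives an analytic solution. The potential $\FF$ is then included by solving backwards from the singular time.

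Several ideas are borrowed. Equivariant self-similar solutions and finite speed of propagation were used for wave maps by Shatah \cite{Sh}. Shooting between consecutive resonances at a sonic point comes from the work on compressible implosion of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and of Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG}. Correcting an accurate approximate solution from the singular time is done in \cite{BW,KST}. Equivariant solutions with $\vv=0$ appear in \cite{DZ}, and the interaction of our two wave families resembles that of the twist and splay waves of Al\`i and Hunter \cite{AH}.

\bigskip
The paper is arranged as follows:
\begin{itemize}
\item Section \ref{E} derives the reduced system and its domain of dependence.
\item Section \ref{P} constructs the self-similar profile, see Theorem \ref{TP}.
\item Section \ref{S} turns the profile into a singular solution of the full system in a backward cone, see Theorem \ref{TS}.
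\item Section \ref{B} deduces the main result, Theorem \ref{TB}.
\end{itemize}

{\bf Notations and conventions:} The space of symmetric traceless matrices is $R^{3\times3}_{0,\rm sym}$, with the product $\mathbb A:\mathbb B={\rm tr}(\mathbb{AB})$. The gradient $\partial\FF$ is taken within this space, so that (\ref{i4}) needs no Lagrange multiplier. We write $(\Grad\QQ\odot\Grad\QQ)_{ij}=\partial_i\QQ:\partial_j\QQ$ and sum over repeated indices. Complex numbers are also viewed as vectors in $R^2$, with $\langle f,g\rangle=\Re(\bar fg)$. Finally, $r=(x_1^2+x_2^2)^{1/2}$ and $\Delta_d=\partial_r^2+\frac{d-1}{r}\partial_r$.

\section{Equivariant planar solutions}\label{E}

We use the orthonormal tensors
\[
\EE_0=\frac{3e_3\otimes e_3-\mathbb I}{\sqrt6},\qquad
\EE_1=\frac{e_1\otimes e_1-e_2\otimes e_2}{\sqrt2},\qquad
\EE_2=\frac{e_1\otimes e_2+e_2\otimes e_1}{\sqrt2},
\]
and make two assumptions throughout:
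\begin{itemize}
\item[{\bf (H1)}] $\FF\in C^\infty(R^{3\times3}_{0,\rm sym})$, and $\FF(\mathbb R\QQ\mathbb R^t)=\FF(\QQ)$ for all $\mathbb R\in O(3)$.
\item[{\bf (H2)}] $\QQ_*=\eta_*\EE_0$ is a critical point of $\FF$.
\end{itemize}

\begin{Remark}
By (H1), the state $\QQ_*=0$ always satisfies (H2). Any uniaxial critical point can be brought to this form by a constant conjugation, which preserves the equations. In particular, the Landau--de Gennes potential $\frac a2|\QQ|^2+\frac b3{\rm tr}\,\QQ^3+\frac c4|\QQ|^4$ is covered in both the isotropic and the nematic phase.
\end{Remark}

\subsection{Local theory in the plane}

Until the last section we work on $R^2$. As an auxiliary device, we allow $\Delta\QQ$ to be replaced by $\Delta\QQ+\GG$, where $\GG(t,x)$ is a given smooth tensor with compact support in $x$. With $\Ab_j=\partial_j\QQ$ and a modified pressure, the system becomes
\begin{equation}\label{sym}
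\begin{split}
&\partial_tv_i+\vv\cdot\Grad v_i+\partial_i\Pi+\Ab_i:(\partial_j\Ab_j+\GG)=0,\qquad \Div\vv=0,\\
&\partial_t\PP+\vv\cdot\Grad\PP-(\partial_j\Ab_j+\GG)=-\partial\FF(\QQ),\\
&\partial_t\Ab_j+\vv\cdot\Grad\Ab_j+\Ab_i\,\partial_jv_i-\partial_j\PP=0,\qquad
\partial_t\QQ+\vv\cdot\Grad\QQ=\PP .
\end{split}
\end{equation}
For $U=(\vv,\PP,\Ab_1,\Ab_2,\QQ-\QQ_*)$, the principal part is $\partial_tU+\mathcal B_j(U)\partial_jU$, where the matrices $\mathcal B_j$ are symmetric and affine in $U$. The pressure drops out of all energy estimates. The classical theory of symmetric hyperbolic systems (Majda \cite[Chapter 2]{Maj}; see also \cite[Section 2]{FRSZ}) therefore gives the following.

\begin{Proposition}\label{PL}
Let the data for (\ref{sym}) have solenoidal velocity and belong to $W^{m,2}(R^2)$ for every $m$. Then there is a unique maximal solution, in either direction of time, which is continuous with values in every $W^{m,2}(R^2)$. It can be continued as long as $\sup_t\|\QQ\|_{L^\infty}$ and $\int\|\Grad U\|_{L^\infty}\dd t$ are finite.
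\end{Proposition}

The relation $\Ab_j=\partial_j\QQ$ is propagated, because the difference of its two sides solves a linear homogeneous transport system. It is always imposed below.

\subsection{The reduced system}

Let $\mathbb R_\gamma$ be the rotation about $e_3$ by the angle $\gamma$. We call a solution \emph{equivariant} if, for all $\gamma$,
\[
\vv(\mathbb R_\gamma x)=\mathbb R_\gamma\vv(x),\qquad
\QQ(\mathbb R_\gamma x)=\mathbb R_{\gamma/2}\,\QQ(x)\,\mathbb R_{\gamma/2}^t,
\]
and if $\PP$ and $\GG$ transform as $\QQ$ does. By (H1) and uniqueness, equivariance is propagated. The choice $\gamma=2\pi$ gives $\QQ_{13}=\QQ_{23}=0$, and (\ref{i1}) excludes a radial velocity. Writing $[\psi]=\Re\psi\,\EE_1+\Im\psi\,\EE_2$, we obtain
\begin{equation}\label{ans}
\vv=\Omega\,(-x_2,x_1),\qquad \QQ=\eta\,\EE_0+[(x_1+ix_2)f],\qquad \PP=\partial_t\eta\,\EE_0+[(x_1+ix_2)p],
\end{equation}
and $\GG=\gamma_0\EE_0+[(x_1+ix_2)\gamma_1]$. All coefficients are smooth functions of $(t,r^2)$. Similarly, $\FF(\eta\EE_0+[\psi])=V(\eta,|\psi|^2)$ for a smooth function $V$, whose partial derivatives we denote by $V_1$ and $V_2$.

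The operator $\vv\cdot\Grad$ is $\Omega$ times the angular derivative. Hence the tensor equations read
\begin{equation}\label{red}
\begin{split}
\partial_tf+i\Omega f&=p,\\
\partial_tp+i\Omega p&=\Delta_4f-2V_2(\eta,r^2|f|^2)f+\gamma_1,\\
\partial_t^2\eta&=\Delta_2\eta-V_1(\eta,r^2|f|^2)+\gamma_0 .
\end{split}
\end{equation}
The radial part of the momentum equation only determines a radial pressure. Its angular part is $\partial_t\Omega=-\Im\big(\bar f(\Delta_4f+\gamma_1)\big)$, which by (\ref{red}) is equivalent to
\[
\partial_t\big(\Omega+\Im(\bar fp)\big)=0 .
\]
Since $\WW=r^{-1}\partial_r\big(r^2(\Omega+\Im(\bar fp))\big)e_3$, the condition $\WW=0$ is propagated, and it means that
\begin{equation}\label{Om}
\Omega=-\Im(\bar fp).
\end{equation}
Thus \emph{equivariant solutions of (\ref{sym}) with $\WW=0$ are exactly the solutions of (\ref{red}), (\ref{Om})}. Under (\ref{Om}), the first equation in (\ref{red}) is
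\[
\partial_tf=K(f)p,\qquad K(f)p:=p+\langle if,p\rangle\,if .
\]
The real symmetric matrix $K(f)$ has eigenvalues $1$ and $1+|f|^2$.

\subsection{Domain of dependence}

\begin{Lemma}\label{LD}
Consider two smooth solutions of (\ref{red}), (\ref{Om}) with $\GG=0$ on a compact region $\{t_0\le t\le t_1,\ r_-(t)\le r\le r_+(t)\}$, and let $f$ belong to the first one. Assume that $-r_+'\ge\sqrt{1+|f|^2}$ on $r=r_+$, and that either $r_-\equiv0$ or $r_-'\ge\sqrt{1+|f|^2}$ on $r=r_-$. If $(f,p,\eta,\partial_t\eta)$ agree for the two solutions at $t=t_0$, then they agree in the whole region.
\end{Lemma}

\begin{proof}
Denote differences by a hat, and let $K=K(f)$. Then $\partial_t\hat f-K\hat p$ is a smooth matrix times $\hat f$, while
\[
\partial_t\hat p-\Delta_4\hat f=O(|\hat p|+|\hat f|+|\hat\eta|),\qquad
\partial_t^2\hat\eta-\Delta_2\hat\eta=O(|\hat\eta|+r^2|\hat f|).
\]
Consequently the quantities
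\[
\begin{split}
e&=r^3\big(\langle K\hat p,\hat p\rangle+|\partial_r\hat f|^2+|\hat f|^2\big)+r\big(|\partial_t\hat\eta|^2+|\partial_r\hat\eta|^2+\hat\eta^2\big),\\
q&=2r^3\langle K\hat p,\partial_r\hat f\rangle+2r\,\partial_t\hat\eta\,\partial_r\hat\eta
\end{split}
\]
satisfy $\partial_te-\partial_rq\le Ce$ and $|q|\le\sqrt{1+|f|^2}\,e$. After integration in $r$ the boundary terms are non-positive, and Gronwall's lemma applies.
\end{proof}

\section{The existence of a self-similar profile}\label{P}

In this section $V=0$ and $\GG=0$. Put $\tau=T-t$ and $s=r^2/\tau^2$. We look for a solution
\begin{equation}\label{ss}
f=\tau^{-i\omega}\Phi(s),\qquad \Omega=\frac{\theta(s)-\omega}{\tau},\qquad p=\tau^{-i\omega-1}(2s\dot\Phi+i\theta\Phi),
\end{equation}
where a dot stands for ${\rm d}/{\rm d}s$. With
\[
z=|\Phi|^2,\qquad J=\Im(\bar\Phi\dot\Phi),\qquad D=1+z-s,
\]
equations (\ref{red}), (\ref{Om}) become
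\begin{equation}\label{prof}
4s(1-s)\ddot\Phi+(8-6s-4i\theta s)\dot\Phi+(\theta^2-i\theta-2is\dot\theta)\Phi=0,\qquad \theta=\frac{\omega-2sJ}{1+z}.
\end{equation}
Note that $\dot\theta$ contains $\ddot\Phi$. The full coefficient of $\ddot\Phi$ is the matrix $4s(I-sK(\Phi)^{-1})$. It degenerates on the axis $s=0$, on the light cone $s=1$, and on the sonic cone $D=0$.

\begin{Theorem}\label{TP}
There are $\omega>0$, numbers $1<s_*<s_3$, and a real analytic solution $\Phi$ of (\ref{prof}) on $[0,s_3]$ with $\Phi(0)>0$, such that $D>0$ on $[0,s_*)$, $D<0$ on $(s_*,s_3]$, and $\dot D(s_*)\neq0$.
\end{Theorem}

The proof occupies the remainder of the section.

\subsection{Preliminaries}

All three singular points are handled by one standard lemma of Briot--Bouquet type.

\begin{Lemma}\label{LB}
Consider the system
\[
\sigma w'+a(Y)w=c(Y)+\sigma G_1(\sigma,Y,w),\qquad Y'=G_2(\sigma,Y,w)
\]
for vector functions of $\sigma$. Assume that the coefficients are analytic near $(\sigma,Y)=(0,Y_0)$ and polynomial in $w$, and that $a$ is scalar with $a_0=a(Y_0)>0$. Then there is an analytic solution near $\sigma=0$ with $Y(0)=Y_0$. It depends continuously on $Y_0$ and on parameters. Every solution defined on one side of $0$, with $w$ bounded and $Y\to Y_0$, coincides with it near $0$.
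\end{Lemma}

\begin{proof}
Given a bounded $w$, solve the second equation and write $Y=Y_0+\sigma y$. Then $y$ is bounded and depends on $w$ in a Lipschitz way. The first equation takes the form $\sigma w'+a_0w=c(Y_0)+\sigma G_3(\sigma,y,w)$. For bounded $w$ this is equivalent to
\[
w(\sigma)=\frac{c(Y_0)}{a_0}+\sigma\int_0^1\lambda^{a_0}G_3\big(\lambda\sigma,y(\lambda\sigma),w(\lambda\sigma)\big)\dd\lambda .
\]
On any sufficiently large ball in the supremum norm, the right-hand side is a contraction once $|\sigma|$ is small. This is true both for holomorphic functions on a disc and for continuous functions on a one-sided interval.
\end{proof}

We next put (\ref{prof}) in real form. Set
\[
\xi=s-1,\qquad N=\frac{s\theta}{\omega},\qquad M=s-N,\qquad\text{so that}\quad D=z-\xi,\quad 2s^2J=\omega(M-zN).
\]
Multiply (\ref{prof}) by $\bar\Phi$ and take imaginary and real parts. Using $\Re(\bar\Phi\ddot\Phi)=\ddot z/2-(\dot z^2/4+J^2)/z$ where $z>0$, we get
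\begin{align}
\label{M} &D\dot M=\dot zN+z-\tfrac12M,\\
\label{z} &2s\xi\ddot z+(3\xi-1)\dot z=\frac{s\xi\dot z^2}{z}+\frac{\omega^2}{s^3}\Big(\frac{\xi M^2}{z}+2MN-zN^2\Big).
\end{align}
Conversely, where $s,z>0$, a solution of (\ref{M}), (\ref{z}) gives a solution of (\ref{prof}): the argument of $\Phi$ is a primitive of $J/z$.

Let $u=\ddot z$, $g=\dot M$ and $h=\ddot M$. Differentiation yields
\begin{align}
\label{g} &D\dot g+(2\dot z-\tfrac12)g=Nu+2\dot z,\\
\label{h} &D\dot h=(\tfrac32-3\dot z)h+S,\qquad S=N\dot u+3u(1-g),\\
\label{u} &2s\xi\dot u+au=\frac{2\omega^2}{s^3}\Lambda g+R,
\end{align}
where
\begin{equation}\label{coef}
\begin{split}
a&=1+7\xi-\frac{2s\xi\dot z}{z},\qquad \Lambda=(1+z)N-\frac{MD}{z},\\
R&=\frac{\dot z^2}{z}\Big(1+2\xi-\frac{s\xi\dot z}{z}\Big)+\frac{\omega^2M^2}{s^3z}\Big(1-\frac{\xi\dot z}{z}-\frac{3\xi}{s}\Big)\\
&\quad-3\dot z+\frac{\omega^2}{s^3}\Big(2M-\dot zN^2-2zN-\frac3s(2MN-zN^2)\Big).
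\end{split}
\end{equation}
Where $D>0$, equation (\ref{g}) may also be written as
\begin{equation}\label{g2}
\frac{{\rm d}}{{\rm d}s}\big(\sqrt D\,g\big)=\frac{Nu+2\dot z-\frac32\dot zg}{\sqrt D}.
\end{equation}

We shoot from $s=0$ with two parameters $(L,\omega)$, where
\begin{equation}\label{par}
L\ge L_0,\qquad \sqrt L\le\omega\le L^2,\qquad \delta=e^{-L},\qquad \Phi(0)=b:=\delta^3 .
\end{equation}
Here $L_0$ is a large absolute constant. The constants $c,C>0$, and those implicit in $\asymp$, are absolute. The symbol $o(1)$ refers to $L\to\infty$, uniformly in $\omega$. We write $X=\Ot(Y)$ if $|X|\le\omega^CY$. Observe that $\Ot(\delta^\epsilon)=o(1)$ for each fixed $\epsilon>0$.

\subsection{Step 1 - the linear region}

Lemma \ref{LB}, with $Y=\Phi$, $w=\dot\Phi$ and $a_0=2$, gives an analytic solution near $s=0$. In $0<s<1$ it continues as long as $\Phi$ and $\dot\Phi$ stay bounded.

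If $\theta$ is replaced by $\omega$, then in the variable $y=\sqrt s$ equation (\ref{prof}) becomes
\[
\mathcal L_0\Phi:=(1-y^2)\Phi''+\Big(\frac3y-2y-2i\omega y\Big)\Phi'+(\omega^2-i\omega)\Phi=0 .
\]
Its regular solution is $\Phi_0={}_2F_1\big(\frac{i\omega}2,\frac{1+i\omega}2;2;s\big)$. For any function $H$, the quantity $E_H=(1-y^2)|H'|^2+\omega^2|H|^2$ satisfies
\[
E_H'+\Big(\frac6y-2y\Big)|H'|^2\le2\omega|H||H'|+2|\mathcal L_0H||H'| .
\]
Hence
\begin{equation}\label{en}
E_H'\le E_H+|\mathcal L_0H|^2\qquad\text{for }0<y<1 .
\end{equation}
In particular, $|\Phi_0|+|\Phi_0'|=\Ot(\delta^{-1/2})$ for $s\le1-\delta$.

Write $\Phi=b(\Phi_0+H)$. As long as $s\le1-\delta$ and $|H|+|H'|\le1$, we have $\theta-\omega=\Ot(b^2/\delta)=\Ot(\delta^5)$. Equation (\ref{M}), which does not require $z>0$, is equivalent to
\[
Dy\theta'=(2-y^2)(\omega-\theta)-(yz'+2z)\theta .
\]
As $D\ge\delta$, it gives $y\theta'=\Ot(\delta^4)$. Therefore $\mathcal L_0H=\Ot(\delta^{7/2})$, and (\ref{en}) yields $|H|+|H'|=\Ot(\delta^3)$. So the solution reaches $s=1-\delta$, and the equation gives $H''=\Ot(\delta^2)$ at that point.

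We now use Gauss's connection formula \cite[\S15.10]{DLMF}. It expresses $\Phi_0$ as a combination of two hypergeometric series in $1-s$, the second multiplied by $(1-s)^{3/2-i\omega}$. In both series the ratios of consecutive coefficients are bounded by $C\omega^2$. With the duplication formula for $\Gamma$, we obtain at $s=1-\delta$
\[
\Phi=b\big(\alpha+\Ot(\delta)\big),\qquad\dot\Phi=\Ot(b),\qquad\ddot\Phi=b\big(\beta\,\delta^{-1/2-i\omega}+\Ot(1)\big),
\]
where
\[
\alpha=\frac{2^{2-i\omega}\,\Gamma(\frac32-i\omega)}{\sqrt\pi\,\Gamma(3-i\omega)},\qquad
\beta=\frac{2^{i\omega-1}\,\Gamma(\frac12+i\omega)}{\sqrt\pi\,\Gamma(i\omega)} .
\]
By Stirling's formula, $|\alpha|^2\asymp\omega^{-3}$ and $2\bar\alpha\beta=\frac{4^{1+i\omega}}{i\pi\omega}(1+o(1))$. Since $\omega M=s(2sJ+\theta z)$, we also have $u+i\omega g=2\bar\Phi\ddot\Phi+\Ot(b^2)$ at this point. To summarize, at $\xi=-\delta$,
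\begin{equation}\label{in}
z\asymp\frac{b^2}{\omega^{3}},\qquad |\dot z|+|M|=\Ot(b^2),\qquad
\sqrt\delta\,(u+i\omega g)=\frac{4b^2}{i\pi\omega}\Big(\frac4\delta\Big)^{i\omega}(1+o(1)).
\end{equation}

\subsection{Step 2 - crossing the light cone}

For the rest of the section, functions are regarded as functions of $\xi$. For $-\delta\le\xi<0$ define
\[
Z=\sqrt{|\xi|}\,u+i\omega\sqrt D\,g,\qquad\text{where } D=z+|\xi| .
\]
As long as $|Z|\le b^2$, we have $|u|+|g|\le2b^2|\xi|^{-1/2}$, so the first two estimates in (\ref{in}) persist. Then $|\dot z|+|M|=\Ot(z)$, and (\ref{coef}) gives
\[
a=1+\Ot(|\xi|),\qquad N=1+\Ot(D),\qquad\Lambda=1+\Ot(D),\qquad R=\Ot(b^2).
\]
Thus (\ref{u}) reads $2\xi\dot u+u=2\omega^2g+\Ot(b^2)$. Together with (\ref{g2}), this gives
\begin{equation}\label{Z}
\dot Z=\frac{i\omega}{\sqrt{|\xi|D}}\,Z+\Ot\Big(\frac{b^2}{\sqrt{|\xi|}}\Big).
\end{equation}
The first term is a rotation, and the integral of the second is $\Ot(b^2\sqrt\delta)$. Hence $|Z|$ stays well below $b^2$, and the solution exists up to $\xi=0$. The functions $Z,z,\dot z,M$ have limits there. These limits are continuous in $(L,\omega)$, because the derivatives are bounded by a locally uniform multiple of $|\xi|^{-1/2}$. By (\ref{in}) and (\ref{Z}),
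\[
Z(0)=|Z(0)|e^{i\vartheta},\qquad |Z(0)|\asymp\frac{b^2}\omega,\qquad
\vartheta=\omega(L+\log4)-\frac\pi2+\int_{-\delta}^0\frac{\omega\dd\xi}{\sqrt{|\xi|D}}+o(1),
\]
where $\vartheta$ is a continuous real function on the parameter set (\ref{par}). In particular, $\vartheta\ge L^{3/2}$.

Choose an integer $j$ such that $\frac\pi2+2\pi j$ exceeds the maximum of $\vartheta$ on $\{L=L_0\}$. Then choose $L_1$ with $L_1^{3/2}>\frac\pi2+2\pi j$. Recall that a continuous function on a rectangle, negative on one side and positive on the opposite side, vanishes on a compact connected set meeting the two other sides. Hence there is a \emph{compact connected set $\CC$ of parameters, meeting both $\{\omega=\sqrt L\}$ and $\{\omega=L^2\}$, on which $\vartheta=\frac\pi2+2\pi j$}. From now on $(L,\omega)\in\CC$.

On $\CC$ we have $\Re Z(0)=0$, so (\ref{Z}) shows that $u$ is bounded as $\xi\uparrow0$. We apply Lemma \ref{LB} to (\ref{u}), with $w=u$, $Y=(\xi,z,\dot z,M)$, $a_0=1/2$, and with $g$ expressed by (\ref{M}). The solution thus extends analytically across $\xi=0$, continuously in the parameters. Since $\Im Z(0)>0$, its values at $\xi=0$ satisfy
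\begin{equation}\label{at0}
\begin{gathered}
z_0:=z(0)\asymp b^2\omega^{-3},\qquad |\dot z(0)|+|M(0)|=\Ot(b^2),\\
g_0:=g(0)\asymp b\,\omega^{-1/2},\qquad u(0)=(2+o(1))\,\omega^2g_0 .
\end{gathered}
\end{equation}
Note that $g_0$ is positive and much larger than any quantity $\Ot(b^2)$.

\subsection{Step 3 - the layer between the cones}

Let $[0,\xi_*)$ be the maximal interval on which the solution exists and satisfies
\[
D>0,\qquad\dot z<\tfrac12,\qquad u>0,\qquad g>0 .
\]
On it, $\dot z$ and $M$ increase, so they are bounded below by $-\Ot(b^2)$. Since $\dot D<-\frac12$,
\begin{equation}\label{geo}
\xi_*\le2z_0,\qquad \tfrac12z_0\le z\le2z_0,\qquad 0\le\xi<z,\qquad D\ge\tfrac12(\xi_*-\xi).
\end{equation}
By (\ref{M}) and $g>0$ we have $M<2\dot zN+2z$. As $M+N=s$ and $N(0)>0$, continuity gives
\begin{equation}\label{MN}
M\le N+2z,\qquad \tfrac12-z\le N\le1+o(1).
\end{equation}

\begin{Lemma}\label{LP}
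On $[0,\xi_*)$ we have $g>g_0/2$, $u>\omega^2g_0/400$, and
\begin{equation}\label{coop}
2s\xi\dot u+2u\ge\frac{\omega^2}{50}\,g,\qquad D\dot g+g\ge\frac u4 .
\end{equation}
\end{Lemma}

\begin{proof}
The first two brackets in $R$ are at least $\frac12-o(1)$, and the other terms are bounded by $C\omega^2(|\dot z|+|M|+z)$. Young's inequality gives $R\ge\omega^2M^2/(4z)-\Ot(b^2)$. We claim that
\begin{equation}\label{claim}
\frac{2\Lambda g}{s^3}+\frac{M^2}{4z}\ge\frac g{40}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $M\le\frac13$, then $\Lambda\ge N-\max(M,0)\ge\frac13$.
\item If $M>\frac13$ and $D\le z/2$, then $\Lambda\ge N-M/2\ge\frac15$ by (\ref{MN}).
\item If $M>\frac13$ and $D>z/2$, then $\Lambda\ge N-M\ge-2z$. Moreover $Dg\le\frac12$ by (\ref{M}), so $g\le1/z$ and $M^2/(4z)\ge g/36$.
\end{itemize}
In each case (\ref{claim}) follows. Since $a\le2$, equations (\ref{u}) and (\ref{g}) imply
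\[
2s\xi\dot u+2u\ge\frac{\omega^2g}{40}-\Ot(b^2),\qquad D\dot g+\frac g2\ge\frac u3-\Ot(b^2).
\]
The two lower bounds in the statement hold at $\xi=0$. At a first point where one of them failed, these inequalities would make the derivative of the corresponding function positive, which is impossible. The error terms can now be absorbed, and (\ref{coop}) follows.
\end{proof}

The functions $z,\dot z,M$ have limits at $\xi_*$, and by (\ref{z}) so does $u$. Put
\[
\zeta=\dot z(\xi_*)\le\tfrac12 .
\]
The system (\ref{M}), (\ref{z}) is regular where $\xi>0$ and $D>0$. By Lemma \ref{LP}, each parameter in $\CC$ is therefore of one of two kinds:
\begin{itemize}
\item \emph{early}: $D(\xi_*)>0$ and $\zeta=\frac12$;
\item \emph{sonic}: $D(\xi_*)=0$.
\end{itemize}
Since $u(\xi_*)>0$, the early parameters form an open subset of $\CC$, on which $\xi_*$ is continuous. The functions $\xi_*$ and $\zeta$ are continuous at sonic parameters too. Indeed, fix $\xi_1<\xi_*$ close to $\xi_*$. Nearby solutions are close on $[0,\xi_1]$. Their remaining interval has length at most $2D(\xi_1)$, and on it $u$ is uniformly bounded by (\ref{z}).

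\begin{Lemma}\label{LE}
A parameter in $\CC$ with $\omega=L^2$ is early. A parameter in $\CC$ with $\omega=\sqrt L$ has $\zeta<\frac14$.
\end{Lemma}

\begin{proof}
For a sonic parameter, $\xi_*=z(\xi_*)\ge z_0/2$, and $\xi\asymp D\asymp z_0$ on $[z_0/8,z_0/4]$. There (\ref{coop}) gives
\[
\frac{{\rm d}}{{\rm d}\xi}\log(ug)\ge\frac c{z_0}\Big(\frac{\omega^2g}u+\frac ug\Big)-\frac C{z_0}\ge\frac{c\,\omega}{z_0}.
\]
Hence $ug\ge g_0^2e^{c\omega}$ at $\xi=z_0/4$. At the same point, (\ref{M}) and (\ref{z}) give $ug\le C\omega^2/z_0^2$. Thus $e^{c\omega}\le\omega^Ce^{18L}$, which is false for $\omega=L^2$.

Now let $\omega=\sqrt L$ and $X=\sqrt\xi\,u+\omega\sqrt D\,g$. As long as $\int_0^\xi(u+g)\le b^2$, we have $|\dot z|+|M|=\Ot(b^2)$. Then (\ref{u}) gives $2\xi\dot u+u\le3\omega^2g+\Ot(\xi u)$. Combining this with (\ref{g2}), we find
\[
\dot X\le\Big(\frac{C\omega}{\sqrt{\xi D}}+\frac1{8D}\Big)X,\qquad X(0)\le b^2 .
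\]
By (\ref{geo}), $\int_0^{\xi_*}(\xi D)^{-1/2}\dd\xi\le C$. Using $\dot D<-\frac12$, we get $X\le b^2e^{C\omega}(z_0/D)^{1/4}$. Consequently
\[
\int_0^\xi(u+g)\le\int_0^\xi\big(\xi^{-1/2}+D^{-1/2}\big)X\le Cb^2e^{C\sqrt L}\sqrt{z_0}=o(1)\,b^2 .
\]
The bound therefore persists up to $\xi_*$, and $\zeta=o(1)$.
\end{proof}

\subsection{Step 4 - crossing the sonic cone}

Let $\CC_0$ be the closed subset of $\CC$ formed by the sonic parameters with $\zeta\ge\frac14$. In this step, the constants in $O(\cdot)$ and $\asymp$ may depend on the parameter, but they are locally uniform on $\CC_0$. A star denotes the limit at $\xi_*$.

Put $\sigma=\xi_*-\xi$. Since $u$ is bounded, $\dot z=\zeta+O(\sigma)$ and $D=(1-\zeta)\sigma+O(\sigma^2)$. Hence
\[
\frac{\frac32-3\dot z}{D}=\frac\kappa\sigma+O(1),\qquad\frac{2\dot z-\frac12}D=\frac{1-\kappa}\sigma+O(1),\qquad
\kappa:=\frac{\frac32-3\zeta}{1-\zeta}\in[0,1].
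\]
The two resonances are $\zeta=\frac14$, where $\kappa=1$, and $\zeta=\frac12$, where $\kappa=0$. Integrating (\ref{g}) as a linear equation for $g$, we obtain
\begin{equation}\label{glim}
g=O(1+|\log\sigma|),\qquad\text{and}\qquad g\to g_*=\frac{N_*u_*+2\zeta}{2\zeta-\frac12}\quad\text{if }\zeta>\tfrac14 .
\end{equation}
By (\ref{u}), the source in (\ref{h}) is $S=S_0-S_1g$, where
\begin{equation}\label{S01}
S_0=3u+\frac{N(R-au)}{2s\xi},\qquad S_1=3u-\frac{\omega^2N\Lambda}{s^4\xi}.
\end{equation}
With $u$ expressed by (\ref{z}), these are analytic functions of $(\xi,z,\dot z,M,\omega)$ for $\xi,z>0$. In particular, $S=O(1+|\log\sigma|)$ near $\xi_*$. Define
\[
\mu(\xi)=\exp\Big(-\int_0^\xi\frac{\frac32-3\dot z}D\Big)\asymp\sigma^\kappa .
\]
Equation (\ref{h}) then reads
\begin{equation}\label{muh}
\frac{{\rm d}}{{\rm d}\xi}(\mu h)=\frac{\mu S}D .
\end{equation}
We measure the singular part of the solution by $\ell=\lim_{\xi\uparrow\xi_*}\mu h$.

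\begin{Lemma}\label{LL}
{\rm(i)} On $\CC_0\cap\{\zeta<\frac12\}$, the limit $\ell$ is finite and continuous.

{\rm(ii)} If $\zeta=\frac14$, then $\ell>0$.

{\rm(iii)} At a point of $\CC_0$ with $\zeta=\frac12$ we have $\ell=-\infty$, and $\ell<0$ at all nearby points of $\CC_0$.
\end{Lemma}

\begin{proof}
(i) The right-hand side of (\ref{muh}) is $O\big(\sigma^{\kappa-1}(1+|\log\sigma|)\big)$, and $\kappa$ is locally bounded away from zero.

(ii) Here $\mu\asymp D$. By (\ref{g}) and (\ref{glim}), $Dh\to N_*u_*+\frac12>0$.

(iii) Since $Dg\to0$, equation (\ref{M}) gives $M_*=N_*+2z_*$. So $M_*$ and $N_*$ both equal $\frac12+o(1)$. Using $\xi_*=z_*$ in (\ref{z}), (\ref{glim}) and (\ref{S01}), we obtain
\[
u_*=\Big(\frac38+o(1)\Big)\frac{\omega^2}{z_*},\quad g_*=(1+o(1))u_*,\quad
S_{1*}=\Big(\frac78+o(1)\Big)\frac{\omega^2}{z_*},\quad|S_{0*}|\le\frac{C\omega^2}{z_*^2},
\]
with $C$ absolute. As $\omega$ is large, the limit value of $(\xi,z,\dot z,M,\omega)$ has a neighbourhood $\mathcal U$ on which $Nu>u_*/3$ and $\dot z>0$, and on which $S\le-1$ whenever $g\ge u_*/2$. Since $\mu\asymp1$, (\ref{muh}) gives $\ell=-\infty$.

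Keep $\mathcal U$ and $u_*$ fixed. Choose $\xi_1$ close to $\xi_*$ with $h(\xi_1)<0$ and $g(\xi_1)>u_*/2$. Both inequalities hold for nearby parameters as well. On their intervals $[\xi_1,\xi_*)$, monotonicity and (\ref{MN}) give
\[
\dot z(\xi_1)\le\dot z\le\tfrac12,\qquad M(\xi_1)\le M\le\tfrac s2+z .
\]
For the original parameter both upper bounds are attained at $\xi_*$. Hence the nearby solutions stay in $\mathcal U$ on $[\xi_1,\xi_*)$, if $\xi_1$ was chosen close enough to $\xi_*$. There $D\dot g\ge Nu-g/2$ by (\ref{g}), so $g$ cannot descend to $u_*/2$. Thus $S<0$, and (\ref{muh}) gives $\ell\le(\mu h)(\xi_1)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{TP}}

Consider the disjoint sets
\[
\CC_+=\{\zeta<\tfrac14\}\cup\big(\CC_0\cap\{\ell>0\}\big),\qquad
\CC_-=\{\text{early parameters}\}\cup\big(\CC_0\cap\{\ell<0\}\big).
\]
Both are non-empty by Lemma \ref{LE}. Both are open in $\CC$, by Lemma \ref{LL} and the continuity of $\zeta$. Indeed, a point with $\ell>0$ has $\zeta<\frac12$, so its neighbours have either $\zeta<\frac14$ or $\ell>0$. A point with $\ell<0$ has $\zeta>\frac14$, so its neighbours are either early or have $\ell<0$. As $\CC$ is connected, some parameter belongs to neither set. It is sonic, with
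\[
\ell=0,\qquad\tfrac14<\zeta<\tfrac12 .
\]
For this parameter $g$ and $S$ are bounded, and $\kappa>0$. By (\ref{muh}),
\[
h=-\frac1\mu\int_\xi^{\xi_*}\frac{\mu S}D=O(1).
\]
Since $\dot D=\dot z-1\ne0$, we may take $D$ as the independent variable. With $Y=(\xi,z,\dot z,M,g)$,
\[
D\frac{{\rm d}h}{{\rm d}D}+\frac{\frac32-3\dot z}{1-\dot z}\,h=-\frac{S_0-S_1g}{1-\dot z},\qquad
\frac{{\rm d}Y}{{\rm d}D}=\frac{(1,\dot z,u,g,h)}{\dot z-1}.
\]
Lemma \ref{LB} applies with $a_0=\kappa$. So $z$ and $M$ extend analytically across $s_*=1+\xi_*$, and (\ref{M}), (\ref{z}) remain valid by analytic continuation. As $z>0$ on $[1-\delta,s_*]$, the profile $\Phi$ is analytic on $[0,s_3]$ for some $s_3>s_*$. Finally, $\dot D(s_*)=\zeta-1<0$, so $D<0$ on $(s_*,s_3]$ if $s_3$ is close to $s_*$. \qed

\section{Singular solutions in a backward cone}\label{S}

We now restore the potential. Fix $\omega$ and $\Phi$ as in Theorem \ref{TP}, and choose $s_*<s_1<s_2<s_3$. Let $\chi(s)$ be smooth, equal to $1$ for $s\le s_1$ and to $0$ for $s\ge s_2$. Constants may now depend on these choices and on $\FF$. The symbol $O(\tau^\infty)$ means $O(\tau^k)$ for every $k$.

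\begin{Theorem}\label{TS}
Assume {\rm(H1)}, {\rm(H2)}. There are $\tau_0>0$ and smooth equivariant fields $[\vv,\PP,\QQ]$ on $\{0<\tau\le\tau_0\}\times R^2$, with $\WW=0$, which solve (\ref{i1}--\ref{i4}) in the cone
\[
\mathcal K=\{0<\tau\le\tau_0,\ r^2\le s_1\tau^2\}.
\]
The functions $\vv$, $\PP$, $\Grad\QQ$ and $(\QQ-\QQ_*)/\tau$ are bounded. In the notation (\ref{ans}), uniformly in $\mathcal K$,
\begin{equation}\label{asy}
f=\tau^{-i\omega}\Phi(s)+O(\tau),\qquad\tau\Omega=\theta(s)-\omega+O(\tau).
\end{equation}
In particular, with $b=\Phi(0)$,
\begin{equation}\label{vort}
\lim_{t\uparrow T}\,(T-t)\,(\partial_1v_2-\partial_2v_1)(t,0)=-\frac{2\omega b^2}{1+b^2}\neq0 .
\end{equation}
\end{Theorem}

\subsection{The linearized operator}

Write $f=\tau^{-i\omega}\varphi(s,\tau)$. In the variables $(s,\tau)$, the operator $\tau\partial_t$ is $\mathcal D=2s\partial_s-\tau\partial_\tau$. With $\tilde p=K(\varphi)^{-1}(\mathcal D+i\omega)\varphi$, the system (\ref{red}), (\ref{Om}) with $\GG=0$ becomes
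\begin{equation}\label{sim}
\begin{split}
\big(\mathcal D+1+i\omega-i\Im(\bar\varphi\tilde p)\big)\tilde p-4s\partial_s^2\varphi-8\partial_s\varphi&=-2\tau^2V_2(\eta,\tau^2s|\varphi|^2)\varphi,\\
(\mathcal D+1)\mathcal D\eta-4s\partial_s^2\eta-4\partial_s\eta&=-\tau^2V_1(\eta,\tau^2s|\varphi|^2).
\end{split}
\end{equation}
We regard this as a system for the three real unknowns $(\Re\varphi,\Im\varphi,\eta)$. The left-hand side vanishes at $(\Phi,\eta_*)$. Its linearization there is $\mathcal L(\tau\partial_\tau)$, where $\mathcal L(\lambda)$ is a second order ordinary differential operator in $s$, polynomial in $\lambda$. The coefficient of $\partial_s^2$ is
\[
\mathcal A(s)=4s\,{\rm diag}\big(sK(\Phi)^{-1}-I,\ s-1\big),\qquad\det\mathcal A=-\frac{64s^3(s-1)^2D}{1+z}.
\]

Let $\mathcal O$ be a thin open ellipse around $[0,s_3]$ in the complex plane, symmetric about the real axis. We choose it so that the coefficients are holomorphic near $\overline{\mathcal O}$, and so that the only zeros of $\det\mathcal A$ in $\overline{\mathcal O}$ are $0$, $1$ and $s_*$. Their total multiplicity is six. Let $X^k$ be the Banach space of triples of functions holomorphic in $\mathcal O$ and of class $C^k$ in $\overline{\mathcal O}$.

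\begin{Lemma}\label{LF}
The operators $\mathcal L(\lambda):X^2\to X^0$ have an inverse which is meromorphic in $\lambda$ on the whole complex plane.
\end{Lemma}

\begin{proof}
We count the index as in Malgrange \cite{Mal}. The map $\partial_s^2:X^2\to X^0$ is onto, with kernel of dimension six. Multiplication by $\mathcal A$ is injective on $X^0$, and its range has codimension six, the number of zeros of $\det\mathcal A$. The lower order terms are compact. So $\mathcal L(\lambda)$ is a holomorphic family of Fredholm operators of index zero. By the analytic Fredholm theorem, it suffices to find one $\lambda$ for which it is injective.

Take $\lambda$ real. If the kernel is non-trivial, it contains a non-zero element $(\varphi_1,\eta_1)$ whose three components are real on $[0,s_3]$. The equations for $\varphi_1$ and $\eta_1$ are decoupled. The function $\hat f=\tau^{\lambda-i\omega}\varphi_1(s)$, with the corresponding $\hat p$, solves the linearization of (\ref{red}), (\ref{Om}) with $V=0$ at the solution (\ref{ss}), in the cone $s\le s_3$.

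Repeat the computation of Lemma \ref{LD} for
\[
E(t)=\int_0^{\sqrt{s_3}\,\tau}\big(\langle K(f)\hat p,\hat p\rangle+|\partial_r\hat f|^2+\tau^{-2}|\hat f|^2\big)r^3\dd r .
\]
The boundary term is non-positive because $D(s_3)<0$. The solution (\ref{ss}) satisfies
\[
|f|+\tau(|p|+|\partial_tf|+|\partial_rf|)+\tau^2|\partial_rp|\le C,
\]
so $E'\le CE/\tau$ with $C$ independent of $\lambda$. On the other hand, scaling gives $E={\rm const}\cdot\tau^{2\lambda+2}$. Hence $\varphi_1=0$ if $-(2\lambda+2)>C$. The same argument for the free wave $\tau^\lambda\eta_1(s)$, with the weight $r$ in place of $r^3$, gives $\eta_1=0$ for large negative $\lambda$.
\end{proof}

\subsection{An approximate solution}

For $F\in X^0$ and integers $k,j\ge0$, the function
\[
\mathop{\rm Res}_{\lambda=k}\ \frac{j!\,\tau^\lambda}{(\lambda-k)^{j+1}}\,\mathcal L(\lambda)^{-1}F
\]
is mapped by $\mathcal L(\tau\partial_\tau)$ to $\tau^k(\log\tau)^jF$. It equals $\tau^k$ times a polynomial in $\log\tau$ with coefficients in $X^2$, and it is real on $[0,s_3]$ if $F$ is. We insert the formal series
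\begin{equation}\label{ser}
(\varphi,\eta)\sim(\Phi,\eta_*)+\sum_{n\ge1}\tau^{2n}\Psi_n(s,\log\tau)
\end{equation}
in (\ref{sim}) and expand $V_1$, $V_2$ in Taylor series at $(\eta_*,0)$. At order $\tau^{2n}$ we find $\mathcal L(\tau\partial_\tau)(\tau^{2n}\Psi_n)=\tau^{2n}F_n$. Here $F_n$ is a polynomial in $\log\tau$ with coefficients in $X^0$, determined by $\Psi_1,\dots,\Psi_{n-1}$. So all the $\Psi_n$ can be found recursively.

By Borel's lemma there is a smooth pair $(\varphi_a,\eta_a)$ on $[0,s_3]\times(0,1]$ with the asymptotic expansion (\ref{ser}), which may be differentiated term by term. It solves (\ref{sim}) up to an error that is $O(\tau^\infty)$ with all its derivatives.

Multiply $\varphi_a$ and $\eta_a-\eta_*$ by a cut-off in $s$ which equals $1$ on $[0,s_2]$ and vanishes near $s_3$, and extend them by zero. Put
\[
f_a=\tau^{-i\omega}\varphi_a,\qquad p_a=K(f_a)^{-1}\partial_tf_a,\qquad\Omega_a=-\Im(\bar f_ap_a),
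\]
and define $\gamma_0$, $\gamma_1$ by (\ref{red}). According to Section \ref{E}, this gives an equivariant solution $U_a$ of (\ref{sym}) on $R^2$, with $\WW=0$ and with some force $\GG_a$. Both $U_a$ and $\GG_a$ are supported in $\{s\le s_3\}$, and for all $k\ge0$
\begin{equation}\label{ap}
|\Grad^kU_a|+\tau|\Grad^k\GG_a|\le C_k\tau^{-k},\qquad|\QQ_a-\QQ_*|\le C\tau,\qquad\Grad^k(\chi\GG_a)=O(\tau^\infty).
\end{equation}

\subsection{Proof of Theorem \ref{TS}}

Take $\GG=(1-\chi)\GG_a$, which vanishes for $s\le s_1$. Let $\tau_n\downarrow0$. Let $U_n$ solve (\ref{sym}) with this force, in the direction of increasing $\tau$, starting from $U_n=U_a$ at $\tau=\tau_n$. Then $U_n$ is equivariant and has $\WW=0$.

We measure $w=U_n-U_a$ in the rescaled norms
\[
\|w\|_{m,\tau}^2=\sum_{k\le m}\tau^{2k-2}\|\Grad^kw\|_{L^2(R^2)}^2,\qquad\text{for which}\quad
\|w\|_{L^\infty}+\tau\|\Grad w\|_{L^\infty}\le C\|w\|_{3,\tau}.
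\]
Up to a pressure gradient, $\partial_tw+\mathcal B_j(U_n)\partial_jw$ is the sum of
\begin{itemize}
\item terms linear in $w$, with coefficients $\Grad U_a$, $\GG$, or constants;
\item the difference $\partial\FF(\QQ_a)-\partial\FF(\QQ_n)$;
\item terms independent of $w$ which contain the factor $\chi\GG_a$.
\end{itemize}
We use the symmetry of $\mathcal B_j$, the bounds (\ref{ap}), and the Moser inequalities \cite[Proposition 2.1]{Maj} in the variable $x/\tau$. As long as $\|w\|_{3,\tau}\le1$, they give
\[
\frac{{\rm d}}{{\rm d}\tau}\|w\|_{m,\tau}\le\frac{C_m}\tau\|w\|_{m,\tau}+\rho_m(\tau),\qquad m\ge3,
\]
where $C_m$ and $\rho_m=O(\tau^\infty)$ are independent of $n$. Hence
\[
\|w\|_{m,\tau}\le\int_0^\tau\Big(\frac\tau{\tau'}\Big)^{C_m}\rho_m(\tau')\dd\tau'=O(\tau^\infty).
\]
The case $m=3$ and Proposition \ref{PL} show that $U_n$ exists, with $\|w\|_{3,\tau}\le1$, on an interval $[\tau_n,\tau_0]$ with $\tau_0$ independent of $n$. The estimate then holds on that interval for every $m$.

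A subsequence of $U_n$ converges, locally uniformly with all space derivatives, to a smooth equivariant solution $U$ of (\ref{sym}) for $0<\tau\le\tau_0$. It has $\WW=0$, and $\Grad^k(U-U_a)=O(\tau^\infty)$ for all $k$. The bounds in the theorem and (\ref{asy}) follow from (\ref{ser}) and (\ref{ap}). Finally, the vorticity on the axis is $2\Omega$ and $\theta(0)=\omega/(1+b^2)$, which gives (\ref{vort}). \qed

\section{Finite-time blow-up}\label{B}

Let $[\vv,\PP,\QQ]$ be given by Theorem \ref{TS}. Since $D(s_1)<0$, by (\ref{asy}) we may decrease $\tau_0$ so that
\begin{equation}\label{sp}
1+|f|^2<s_1\quad\text{on the lateral boundary of }\mathcal K .
\end{equation}
Choose the singular time $T\le\tau_0$, so that $t=0$ corresponds to $\tau=T$. With $\chi=\chi(r^2/T^2)$, define
\[
\vv_0=\chi^2\vv(0),\qquad\PP_0=\chi\PP(0),\qquad\QQ_0=\QQ_*+\chi\big(\QQ(0)-\QQ_*\big).
\]
These data are smooth and equivariant. They satisfy (\ref{Om}), because $f$ and $p$ are each multiplied by $\chi$. They equal $[0,0,\QQ_*]$ for $r\ge\sqrt{s_2}\,T$. The functions $\vv_0$, $\PP_0$, $\Grad\QQ_0$ are bounded uniformly in $T$, and $\QQ_0-\QQ_*=O(T)$. So the energy relative to the equilibrium is $O(T^2)$.

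Let $\tilde U$ be the maximal solution on $R^2$ with these data and with $\GG=0$, and let $T_{\max}$ be its life span. It is equivariant and has $\WW=0$. By (\ref{sp}) and Lemma \ref{LD}, it coincides with the solution of Theorem \ref{TS} in $\mathcal K\cap\{0\le t<T_{\max}\}$. If $T_{\max}>T$, its vorticity would be bounded on $[0,T]$, contrary to (\ref{vort}). Hence
\[
T_{\max}\le T .
\]

Next we apply Lemma \ref{LD} with the equilibrium as the first solution. It shows that $\tilde U=0$ for $r\ge\sqrt{s_2}\,T+t$, and then the pressure is constant there. For small $T$, the solution therefore extends periodically to a solution on $\tor$ which is independent of $x_3$. By the $L^2$ estimate for the difference of two Lipschitz solutions of the symmetric system, it is the only strong solution on $\tor$ with these data.

Finally, on a bounded support the norms $\|\Grad\tilde\PP\|_{L^\infty}$ and $\|\Grad^2\tilde\QQ\|_{L^\infty}$ control $\|\tilde\PP\|_{L^\infty}$ and $\|\Grad\tilde\QQ\|_{L^\infty}$. By (\ref{i3}), $\|\tilde\QQ\|_{L^\infty}$ is controlled by the time integral of $\|\tilde\PP\|_{L^\infty}$. Proposition \ref{PL} thus forces the integral in (\ref{bu}) below to diverge. This proves our main result.

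\begin{Theorem}\label{TB}
Assume {\rm(H1)}, {\rm(H2)}, and let $\varepsilon>0$. There are planar initial data $[\vv_0,\PP_0,\QQ_0]\in C^\infty(\tor)$, with $\Div\vv_0=0$, such that
\[
[\vv_0,\PP_0,\QQ_0]=[0,0,\QQ_*]\ \text{ for } r\ge\varepsilon,\qquad
\|\QQ_0-\QQ_*\|_{L^\infty}+\big|\mathcal E[\vv_0,\PP_0,\QQ_0]-\mathcal E[0,0,\QQ_*]\big|\le\varepsilon,
\]
and such that the following holds. The strong solution of (\ref{i1}--\ref{i4}) with these data is smooth and planar, and has zero extended vorticity, on a maximal interval $[0,T_{\max})$ with $T_{\max}\le\varepsilon$. Moreover,
\begin{equation}\label{bu}
\int_0^{T_{\max}}\Big(\|\Grad\vv\|_{L^\infty}+\|\Grad\PP\|_{L^\infty}+\|\Grad^2\QQ\|_{L^\infty}\Big)\dd t=\infty .
\end{equation}
In particular, for every $m\ge3$, the norm of $[\vv,\PP,\QQ]$ in $W^{m,2}\times W^{m,2}\times W^{m+1,2}$ is unbounded as $t\uparrow T_{\max}$.
\end{Theorem}

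\begin{Remark}
Throughout its life span, the solution is described in the cone $\mathcal K$ by (\ref{asy}). Near the axis the in-plane eigenvectors of $\QQ$ form a defect of index $1/2$, whose phase advances like $\omega\log\frac1{T-t}$. If $T_{\max}=T$, the vorticity on the axis diverges at the rate (\ref{vort}). We do not exclude an earlier breakdown outside $\mathcal K$. We make no claim about the stability of the singularity or about the viscous system.
\end{Remark}

Theorem \ref{TB}, together with the weak--strong uniqueness theorem of \cite{FRSZ}, has the following consequence.

\begin{Corollary}
No continuation criterion of Beale--Kato--Majda type \cite{BKM} in terms of the extended vorticity holds for (\ref{i1}--\ref{i4}), even for planar flows of small energy. If $\FF$ also satisfies the convexity and growth assumptions of \cite{FRSZ}, then every global dissipative solution with the data of Theorem \ref{TB} is smooth on $[0,T_{\max})$ and ceases to be a strong solution at $T_{\max}$.
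\end{Corollary}

\end{document}
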